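\documentclass[12pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title{A short proof of the classification of amenable group actions
in the normalizer of a full group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that actions of a countable amenable group in the
normalizer of the full group of an ergodic transformation are classified, up to
strong cocycle conjugacy, by their inner parts and their modules. The conjugating
map is built by matching arrays inside the weak closure of the full group.
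The proof covers all types at once, and uses neither ultraproducts nor
cohomology vanishing.
\end{abstract}

\section{Introduction}

This article concerns the classification of actions of a countable amenable
group in the normalizer $N[T]$ of the full group $[T]$ of an ergodic nonsingular
transformation $T$. The problem is the counterpart in ergodic theory of the
classification of group actions on injective factors, which goes back to
Connes \cite{Co} and Ocneanu \cite{Oc}.

Connes and Krieger \cite{CK} solved it for a single transformation when $T$ has
type II. For amenable groups the solution is due to Bezuglyi and Golodets, who
treated type II, type III$_\lambda$ with $\lambda\neq0$, and type III$_0$
separately \cite{BG87}, \cite{Be}, \cite{BG89}. Their approach is through the weak
equivalence of cocycles of hyperfinite equivalence relations, a theory developed
further in \cite{BG91}, \cite{GS}. Masuda \cite{Ma} then gave one proof for all
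types. It transfers Ocneanu's Rohlin theorem to an ultraproduct of the measure
space, derives vanishing theorems with estimates for the second and first
cohomology, and concludes with the Evans--Kishimoto intertwining argument \cite{EK}.

We prove the same theorem (Theorem \ref{thm:main}) without these three steps.
The idea is not to ask the approximations of the conjugating map to normalize
$[T]$. We take them in the weak closure $[T]^w$ of $[T]$ in the group of
\emph{all} nonsingular transformations. This group is complete, and it is stable
under cutting and pasting. An arbitrarily small change within $[T]^w$ therefore
makes a map intertwine the two actions, modulo $[T]$, \emph{exactly} on a given
system of finite towers, while keeping what was matched before
(Lemma \ref{lem:key}). No errors accumulate, and the limit normalizes $[T]$ because
the towers exhaust the orbits.

Several ingredients are classical. The successive refinement of arrays is the
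method of Dye \cite{Dy} and Krieger \cite{Kr}; see also \cite{HO81}, \cite{KW}.
Recording an action by a cocycle on a larger equivalence relation is the starting
point of Bezuglyi and Golodets. Lemma \ref{lem:finite} is a special case of the
Connes--Feldman--Weiss theorem \cite{CFW}; we prove it directly from F\o lner sets.
Besides standard measure theory, we quote only the three facts
(F1)--(F3) of \S\ref{subsec:facts}, none of which involves the acting group.

The plan is as follows. In \S\ref{sec:pre} we fix notation and state the theorem.
In \S\ref{sec:weak} we prove two lemmas on $[T]^w$, and in \S\ref{sec:array} we
construct arrays. The classification is carried out in \S\ref{sec:class}.

\section{Preliminaries}\label{sec:pre}

\subsection{Full groups, normalizers and their topologies}\label{subsec:facts}

As in \cite{Ma}, $(X,\mu)$ is a nonatomic Lebesgue probability space. We identify
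$X$ with $[0,1)$, take all sets and maps measurable, and ignore null sets.
A \emph{partial transformation} $s:A\to B$ is a nonsingular isomorphism between
subsets of $X$. Those with $A=B=X$ form the group $\Aut(X,\mu)$. In a product
$rs$, the range of $s$ is the domain of $r$, and elements of $\Aut(X,\mu)$ are
restricted as necessary.

Fix an ergodic $T\in\Aut(X,\mu)$. Since $\mu$ has no atoms, $T$ is conservative and
aperiodic. Write $x\sim y$ if $x$ and $y$ lie on one $T$-orbit. Let $[T]_*$ be the set
of partial transformations $s$ with $sx\sim x$ on the domain of $s$.
The full group is $[T]=[T]_*\cap\Aut(X,\mu)$, and $N[T]$ is its normalizer in $\Aut(X,\mu)$.

If $T$ has type II, let $m$ be a $\sigma$-finite invariant measure equivalent to
$\mu$. If $T$ has type III, put $m(A)=\infty$ when $\mu(A)>0$, and $m(A)=0$
otherwise. In either case $m$ is a measure, and a set of infinite $m$-measure splits
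into infinitely many such sets. The type of $T$ enters only through Hopf's comparison
of sets (see \cite{HO81}):
\begin{itemize}
\item[(F1)] Some element of $[T]_*$ has domain $A$ and range $B$ if and only if $m(A)=m(B)$.
\end{itemize}

Pushing forward the measure $\xi\,d\mu$ by $s:A\to B$ gives an isometry
$\xi\mapsto s(\xi)$ of $L^1(A,\mu)$ onto $L^1(B,\mu)$, which determines $s$.
For $s_n,s:A\to B$, we say that $s_n\to s$ \emph{weakly} if
$\|s_n(\xi)-s(\xi)\|_1\to0$ for all $\xi\in L^1(A,\mu)$. Weak convergence is preserved
by products and inverses, because the operators are isometries. By dominated
convergence it is also preserved by \emph{pasting}, that is, by taking the union of
countably many maps with disjoint domains and disjoint ranges.
\begin{itemize}
\item[(F2)] With the weak topology, $\Aut(X,\mu)$ is a Polish group \cite{IT}.
\end{itemize}

In the \emph{$u$-topology} of $N[T]$, $\theta_n\to\theta$ means that
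$\theta_n\to\theta$ weakly and
$\mu(\{\theta_nt\theta_n^{-1}\neq\theta t\theta^{-1}\})\to0$ for all $t\in[T]$.
It suffices to check the last condition for $t=T$. Indeed, it passes to products and
inverses, and then to any $t$ which equals $T^k$ on $C_k$, where $X=\bigsqcup_kC_k$,
because $\mu(\theta_nC_k\triangle\theta C_k)\to0$. We write $\overline{[T]}$ for the
closure of $[T]$ in $N[T]$ with this topology.

For $\theta\in\Aut(X,\mu)$, let
$\tilde\theta(x,u)=(\theta x,u-\log\frac{d(\mu\circ\theta)}{d\mu}(x))$ on
$X\times\mathbb{R}$. Translation of $u$ induces the \emph{associated flow} on the space
$Y$ of ergodic components of $\tilde T$. If $\theta\in N[T]$, then $\tilde\theta$ induces
an element $\md(\theta)$ of the group $\Aut_F(Y)$ of nonsingular transformations of $Y$
commuting with this flow. Like \cite{Ma}, we use $\md$ only through the theorem of
Hamachi and Osikawa \cite{HO79}, \cite{Ha}:
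\begin{itemize}
\item[(F3)] The homomorphism $\md:N[T]\to\Aut_F(Y)$ is onto, and $\Ker(\md)=\overline{[T]}$.
\end{itemize}
Surjectivity is needed only for Corollary \ref{cor:main}.

\subsection{Main results}

\begin{df}
An action of a group $G$ in $N[T]$ is a homomorphism $\alpha:G\to N[T]$. Its inner
part is $N_\alpha=\{g\in G\mid\alpha_g\in[T]\}$. A $1$-cocycle for $\alpha$ is a map
$v:G\to[T]$ with $v(gh)=v(g)\alpha_gv(h)\alpha_g^{-1}$. Actions $\alpha$ and $\beta$
are cocycle conjugate if
\[
v(g)\alpha_g=\theta\beta_g\theta^{-1},\quad g\in G,
\]
for some $1$-cocycle $v$ and some $\theta\in N[T]$. They are strongly cocycle conjugate
if this holds with $\theta\in\overline{[T]}$.
\end{df}

The following is the main theorem of \cite{Ma}.

\begin{thm}\label{thm:main}
Let $\alpha$ and $\beta$ be actions of a countable amenable group $G$ in $N[T]$. They are
strongly cocycle conjugate if and only if $N_\alpha=N_\beta$ and
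$\md(\alpha_g)=\md(\beta_g)$ for all $g\in G$.
\end{thm}

The conditions are necessary, since $[T]$ is normal in $N[T]$ and $\md$ is trivial on
$\overline{[T]}$. Sufficiency is proved in \S\ref{sec:class}. The usual consequence follows.

\begin{cor}\label{cor:main}
The actions $\alpha$ and $\beta$ are cocycle conjugate if and only if $N_\alpha=N_\beta$
and there is $P\in\Aut_F(Y)$ with $\md(\alpha_g)=P\md(\beta_g)P^{-1}$ for all $g\in G$.
\end{cor}
\textbf{Proof.} For necessity take $P=\md(\theta)$. For sufficiency choose $\sigma\in N[T]$ with
$\md(\sigma)=P$, and apply Theorem \ref{thm:main} to $\alpha$ and
$\sigma\beta\sigma^{-1}$. \hfill$\Box$

\section{Weak closure of a full group}\label{sec:weak}

Let $[T]^w$ be the weak closure of $[T]$ in $\Aut(X,\mu)$. It is a Polish group by (F2).
It contains $\overline{[T]}$ and is normalized by $N[T]$. Let $[T]^w_*$ be the set of partial
transformations $s:A\to B$ which are weak limits of elements of $[T]_*$ having the same
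domain $A$ and the same range $B$. This set contains $[T]_*$ and is closed under products,
inverses and pasting. Moreover $[T]^w=[T]^w_*\cap\Aut(X,\mu)$.

The first lemma says that cutting is allowed too. The correction on a small set in its
proof is the one used in \cite[Lemma 3.2]{Ma}.

\begin{lem}\label{lem:cut}
If $\theta\in[T]^w$ and $A\subset X$, then $\theta|_A\in[T]^w_*$.
\end{lem}
\textbf{Proof.} Take $t_n\in[T]$ with $t_n\to\theta$ weakly, and put $B=\theta A$ and
$A_n=A\cap t_n^{-1}B$. Then
\[
\mu(A\setminus A_n)=\int_{X\setminus B}t_n(\chi_A)\,d\mu\longrightarrow
\int_{X\setminus B}\theta(\chi_A)\,d\mu=0 .
\]
We have $m(A_n)=m(t_nA_n)\le m(B)$. Fatou's lemma, along a subsequence for which
$\chi_{A_n}\to\chi_A$ almost everywhere, gives $m(A)\le m(B)$. The same argument applies to
$\theta^{-1}$, so $m(A)=m(B)$.

If $m(A_n)<\infty$, it follows that $m(A\setminus A_n)=m(B\setminus t_nA_n)$.
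If $m(A_n)=\infty$, delete from $A_n$ a subset of infinite $m$-measure and of $\mu$-measure
less than $1/n$. Then the same equality holds, both sides being infinite. By (F1),
$t_n|_{A_n}$ extends to some $r_n:A\to B$ in $[T]_*$. For $\xi\in L^1(A,\mu)$,
\[
\|r_n(\xi)-t_n(\xi)\|_1\le2\int_{A\setminus A_n}|\xi|\,d\mu\longrightarrow0 .
\]
Thus $r_n\to\theta|_A$ weakly. \hfill$\Box$

\begin{lem}\label{lem:closure}
$[T]^w\cap N[T]=\overline{[T]}$.
\end{lem}
\textbf{Proof.} Let $\theta\in[T]^w\cap N[T]$ and $\varepsilon>0$, and put
$S=\theta T\theta^{-1}\in[T]$. Choose a non-null set $A$ with
$\mu(\theta T^{-1}A)<\varepsilon$, and let $A_k$ be the set of points of $A$ with first return
time $k$. The sets $T^iA_k$, $0\le i<k$, partition $X$, and the top levels $T^{k-1}A_k$
partition $T^{-1}A$. By Lemma \ref{lem:cut}, there are $r_{k,n}:A_k\to\theta A_k$ in $[T]_*$
converging weakly to $\theta|_{A_k}$ as $n\to\infty$. Define
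\[
u_n=S^ir_{k,n}T^{-i}\quad\mbox{on }T^iA_k,\quad 0\le i<k .
\]
This maps $T^iA_k$ onto $\theta T^iA_k$. Hence $u_n\in[T]$, and $u_n\to\theta$ weakly.
Also $u_nT=Su_n$ outside $T^{-1}A$, so $u_nTu_n^{-1}=\theta T\theta^{-1}$ outside
$\theta T^{-1}A$. Since $\varepsilon$ is arbitrary, $\theta\in\overline{[T]}$.
The other inclusion is clear. \hfill$\Box$

\section{Arrays for outer actions}\label{sec:array}

Let $Q$ be a countable amenable group. By an \emph{outer action} of $Q$ we mean a map
$\alpha:Q\to N[T]$ such that $\alpha_g\alpha_h\in[T]\alpha_{gh}$ for all $g,h$, and
$\alpha_g\notin[T]$ for $g\neq e$. Fix such a map.

For $g\ne e$, the set $\{x\mid\alpha_gx\sim x\}$ is $T$-invariant and not conull, so it is null.
After removing an invariant null set, $\alpha$ therefore induces a free action of $Q$ on the
set of $T$-orbits. Let $\cR_\alpha$ be the equivalence relation generated by $T$ and the
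$\alpha_g$. For $(y,x)\in\cR_\alpha$ there is a unique $g\in Q$ with $y\sim\alpha_gx$, which we
denote by $c_\alpha(y,x)$. Clearly $c_\alpha(z,y)c_\alpha(y,x)=c_\alpha(z,x)$.

Amenability is used only in the next lemma. The random ordering in its proof is Broder's
device for comparing finite sets \cite{Br}; for a randomized form of the general theorem of
\cite{CFW}, see \cite{ET}.

\begin{lem}\label{lem:finite}
There are finite-to-one maps $f_n:X\to X$ with $(f_n(x),x)\in\cR_\alpha$ such that, outside
a null set, $(y,x)\in\cR_\alpha$ implies $f_n(y)=f_n(x)$ for all large $n$.
\end{lem}
\textbf{Proof.} Let $\Sigma$ be a nonempty finite subset of $\{T\}\cup\{\alpha_g\}_{g\in Q}$, and
let $\varepsilon>0$. Choose a finite set $L\subset Q$ with $|L\triangle Lh|<\varepsilon|L|$
whenever $\alpha_h\in\Sigma$, and put
\[
W_k(x)=\{T^i\alpha_gx\mid 0\le i<k,\ g\in L\}.
\]
This set consists of a segment of length $k$ in each of $|L|$ distinct $T$-orbits.
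If $c_\alpha(y,x)=h$, then $\alpha_gy\sim\alpha_{gh}x$. So $W_k(x)$ and $W_k(y)$ share
$|L\cap Lh|$ orbits, and in each of these their segments differ by a shift independent of $k$.
Hence $|W_k(x)\triangle W_k(y)|/|W_k(x)|$ tends to $|L\triangle Lh|/|L|$ as $k\to\infty$.
By dominated convergence we can fix $k$ so that $W=W_k$ satisfies
\begin{equation}\label{eq:folner}
\int_X\frac{|W(x)\triangle W(\gamma x)|}{|W(x)|}\,d\mu(x)<\varepsilon,\quad\gamma\in\Sigma .
\end{equation}

Cut $X=[0,1)$ into finitely many intervals so short that, for all $x$ outside a set $Z$ of measure
less than $\varepsilon$ and all $\gamma\in\Sigma$, the points of $W(x)\cup W(\gamma x)$ lie in
distinct intervals. Permute the intervals uniformly at random, keeping the usual order inside
each. Let $f(x)$ be the least point of $W(x)$ in the resulting order on $X$. The map $f$ is
finite-to-one, because $x=\alpha_g^{-1}T^{-i}f(x)$ for some $g\in L$ and $0\le i<k$.

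For $x\notin Z$, the least point of $W(x)\cup W(\gamma x)$ is uniformly distributed on that set.
When it lies in $W(x)\cap W(\gamma x)$, we have $f(\gamma x)=f(x)$. Thus the probability that
$f(\gamma x)\neq f(x)$ is at most the integrand in (\ref{eq:folner}). Integrating over $x$, we see
that for some permutation
\[
\sum_{\gamma\in\Sigma}\mu(\{f\circ\gamma\neq f\})<2|\Sigma|\varepsilon .
\]

Now let finite sets $\Sigma_n$ increase to $\{T\}\cup\{\alpha_g\}_{g\in Q}$, and choose $f_n$ for which
the sum over $\Sigma_n$ is less than $2^{-n}$. By the Borel--Cantelli lemma, outside an
$\cR_\alpha$-invariant null set we have $f_n(\gamma x)=f_n(x)$ for each generator $\gamma$ and all
large $n$. The assertion follows by transitivity. \hfill$\Box$

\medskip

A partial transformation $s$ has \emph{$\alpha$-degree} $g$ if $sx\sim\alpha_gx$ on its domain,
or equivalently $s=t\alpha_g$ with $t\in[T]_*$. The degree is unique when the domain is
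non-null, and it respects products and inverses.

\begin{df}
An $\alpha$-tower is a family $\{s_{ij}:A_j\to A_i\}_{i,j\in I}$ of partial transformations, each
having an $\alpha$-degree, such that $I$ is finite, the levels $A_i$ are disjoint and non-null, and
$s_{ij}s_{jk}=s_{ik}$. An $\alpha$-array $\cA$ is the union of countably many $\alpha$-towers whose
levels together partition $X$. We put
\[
E(\cA)=\{(sx,x)\mid s\in\cA,\ x\mbox{ in the domain of }s\}.
\]
An array $\cA'$ refines $\cA$ if every member of $\cA$ is obtained by pasting members of $\cA'$.
\end{df}

Thus $E(\cA)$ is a subequivalence relation of $\cR_\alpha$ with finite classes. For a finite set
$K\subset Q$, call $\cA$ \emph{$(K,\varepsilon)$-large} if, for all $x$ outside a set of measure
less than $\varepsilon$, the pairs $(Tx,x)$ and $(\alpha_gx,x)$, $g\in K$, belong to $E(\cA)$.

\begin{lem}\label{lem:refine}
For any finite $K\subset Q$ and $\varepsilon>0$, every $\alpha$-array $\cA$ is refined by a
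$(K,\varepsilon)$-large $\alpha$-array.
\end{lem}
\textbf{Proof.} Mark one level in each tower of $\cA$, and let $p(x)$ be the point of the
$E(\cA)$-class of $x$ lying in a marked level. With $f_n$ as in Lemma \ref{lem:finite}, put
\[
\cF_n=\{(y,x)\mid f_n(p(y))=f_n(p(x))\}.
\]
This equivalence relation has finite classes, and $E(\cA)\subset\cF_n\subset\cR_\alpha$.
Outside a null set, each pair in $\cR_\alpha$ lies in $\cF_n$ for all large $n$.
So we can fix $n$ such that $\cF_n$ contains $(Tx,x)$ and $(\alpha_gx,x)$, $g\in K$, for all $x$
outside a set of measure less than $\varepsilon$.

List each $\cF_n$-class as $x_1<\dots<x_l$ in $[0,1)$. Record the number $l$, the level of $\cA$
containing each $x_i$, the elements $c_\alpha(x_i,x_j)$, and the set of $(i,j)$ with
$(x_i,x_j)\in E(\cA)$. There are countably many possible records. The classes with a given record,
unless they fill a null set, form an $\alpha$-tower: $A_i$ is the set of their $i$-th points, and
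$s_{ij}x_j=x_i$. These towers make up an array $\cA'$ with $E(\cA')=\cF_n$. If $s\in\cA$ sends
$x_j$ to $x_i$ in one class, it does so in every class with the same record, that is, $s_{ij}$ is a
restriction of $s$. Hence $\cA'$ refines $\cA$. \hfill$\Box$

\section{Classification}\label{sec:class}

Let $\alpha$ and $\beta$ be outer actions of $Q$ such that
\begin{equation}\label{eq:hyp}
\beta_g\alpha_g^{-1}\in[T]^w,\quad g\in Q .
\end{equation}
This condition is symmetric in $\alpha$ and $\beta$. We say that $\theta\in[T]^w$ \emph{transports}
an $\alpha$-array $\cA$ if, whenever $s\in\cA$ has $\alpha$-degree $g$, the map $\theta s\theta^{-1}$
has $\beta$-degree $g$. Then $\theta\cA\theta^{-1}$ is a $\beta$-array, and $\theta^{-1}$ transports it,
with the roles of $\alpha$ and $\beta$ exchanged.

\begin{lem}\label{lem:key}
Suppose that $\theta\in[T]^w$ transports an $\alpha$-array $\cA$, and let $\cA'$ be an $\alpha$-array
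refining $\cA$. Then $\theta$ is the weak limit of elements $\theta_n\in[T]^w$ which transport $\cA'$
and satisfy $\theta_ns\theta_n^{-1}=\theta s\theta^{-1}$ for all $s\in\cA$.
\end{lem}
\textbf{Proof.} We define $\theta_n$ on one tower $\{s_{ij}:A_j\to A_i\}_{i,j\in I}$ of $\cA'$ at a
time. Fix an index $0\in I$, and write $s_{i0}=t_i\alpha_{g_i}$ with $t_i\in[T]_*$. Then $s_{ij}$ has
$\alpha$-degree $g_ig_j^{-1}$. By (\ref{eq:hyp}),
\[
\kappa_i:=\beta_{g_i}\theta\alpha_{g_i}^{-1}
=(\beta_{g_i}\theta\beta_{g_i}^{-1})(\beta_{g_i}\alpha_{g_i}^{-1})\in[T]^w .
\]
On $\theta A_0$ we have $\theta s_{i0}\theta^{-1}=(\theta t_i\kappa_i^{-1})\beta_{g_i}$, and
$\theta t_i\kappa_i^{-1}\in[T]^w_*$ by Lemma \ref{lem:cut}. Approximating this factor by elements of
$[T]_*$, we obtain partial transformations
\begin{equation}\label{eq:b}
b_{i,n}:\theta A_0\to\theta A_i\ \mbox{ of $\beta$-degree }g_i,\qquad
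b_{i,n}\to\theta s_{i0}\theta^{-1}\ \mbox{ weakly}.
\end{equation}

Write $i\approx j$ if $s_{ij}$ is a restriction of a member of $\cA$. This is an equivalence
relation on $I$. When $i\approx j$, the map $\theta s_{ij}\theta^{-1}$ has $\beta$-degree
$g_ig_j^{-1}$, because $\theta$ transports $\cA$. Keep $b_{j,n}$ for one index $j$ in each class, and
replace $b_{i,n}$ by $\theta s_{ij}\theta^{-1}b_{j,n}$ for the other $i$ in that class.
Then (\ref{eq:b}) still holds, and in addition
\begin{equation}\label{eq:keep}
b_{i,n}b_{j,n}^{-1}=\theta s_{ij}\theta^{-1}\quad\mbox{whenever }i\approx j .
\end{equation}

Now put
\[
\theta_n=b_{i,n}\,\theta\,s_{0i}:A_i\to\theta A_i .
\]
By (\ref{eq:b}) this converges weakly to $\theta|_{A_i}$. It belongs to $[T]^w_*$: writing
$b_{i,n}=r\beta_{g_i}$ with $r\in[T]_*$, it equals $r\kappa_it_i^{-1}$, and Lemma \ref{lem:cut}
applies. Pasting over all levels of all towers, we get $\theta_n\in[T]^w$ with $\theta_n\to\theta$
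weakly. Finally,
\[
\theta_ns_{ij}\theta_n^{-1}=b_{i,n}b_{j,n}^{-1}
\]
has $\beta$-degree $g_ig_j^{-1}$, so $\theta_n$ transports $\cA'$. Every $s\in\cA$ is pasted from maps
$s_{ij}$ with $i\approx j$, so (\ref{eq:keep}) gives $\theta_ns\theta_n^{-1}=\theta s\theta^{-1}$.
\hfill$\Box$

\begin{thm}\label{thm:outer}
If outer actions $\alpha$ and $\beta$ of a countable amenable group $Q$ satisfy
$(\ref{eq:hyp})$, then there is $\theta\in\overline{[T]}$ such that
$\theta\alpha_g\theta^{-1}\in[T]\beta_g$ for all $g\in Q$.
\end{thm}
\textbf{Proof.} Fix a complete metric $d$ for the weak topology of $[T]^w$, and finite sets $K_n$
increasing to $Q$. Starting from $\theta_0=\id$ and $\cA_0=\{\id\}$, we construct $\theta_n\in[T]^w$
and $\alpha$-arrays $\cA_n$ such that
\begin{itemize}
\item[$(1.n)$] $\theta_n$ transports $\cA_n$, so that $\cB_n:=\theta_n\cA_n\theta_n^{-1}$ is a $\beta$-array;
\item[$(2.n)$] $\cA_n$ refines $\cA_{n-1}$, and
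$\theta_ns\theta_n^{-1}=\theta_{n-1}s\theta_{n-1}^{-1}$ for $s\in\cA_{n-1}$;
\item[$(3.n)$] $d(\theta_n,\theta_{n-1})<2^{-n}$;
\item[$(4.n)$] $\cA_n$ is $(K_n,2^{-n})$-large if $n$ is odd, and $\cB_n$ is so if $n$ is even.
\end{itemize}
For odd $n$, obtain $\cA_n$ from $\cA_{n-1}$ by Lemma \ref{lem:refine}, and then $\theta_n$ from
$\theta_{n-1}$ by Lemma \ref{lem:key}. For even $n$, exchange $\alpha$ and $\beta$: obtain $\cB_n$ from
$\cB_{n-1}$ and $\theta_n^{-1}$ from $\theta_{n-1}^{-1}$ by the same lemmas, and put
$\cA_n=\theta_n^{-1}\cB_n\theta_n$. Condition $(3.n)$ can be met in this case too, because inversion
is continuous.

By $(3.n)$, $\theta_n$ converges weakly to some $\theta\in[T]^w$. Let $s:A\to B$ belong to $\cA_n$,
and let $s':A'\to B'$ be $\theta_ns\theta_n^{-1}$. By $(2.l)$ for $l>n$, we have
$\theta_ls\theta_l^{-1}=s'$ for all $l\geq n$. In particular $\theta_lA=A'$ and $\theta_lB=B'$.
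Since $\theta_l^{\pm1}\to\theta^{\pm1}$ weakly, it follows that $\theta A=A'$ and $\theta B=B'$, and then that
$\theta s\theta^{-1}=s'$. Thus $\theta$ transports every $\cA_n$, and $\theta^{-1}$ transports every $\cB_n$.

Let $g\in Q$. By $(4.n)$, for almost every $x$ the pairs $(Tx,x)$ and $(\alpha_gx,x)$ lie in some
$E(\cA_n)$, and $(Tx,x)$ lies in some $E(\cB_n)$. Comparing degrees, we find
\[
\theta Tx\sim\theta x,\qquad\theta^{-1}Tx\sim\theta^{-1}x,\qquad
\theta\alpha_gx\sim\beta_g\theta x .
\]
The first two relations give $\theta\in N[T]$, so $\theta\in\overline{[T]}$ by
Lemma \ref{lem:closure}. The third gives $\theta\alpha_g\theta^{-1}\in[T]\beta_g$. \hfill$\Box$

\medskip

\noindent
\textbf{Proof of Theorem \ref{thm:main}.}
Suppose that $N:=N_\alpha=N_\beta$ and $\md(\alpha_g)=\md(\beta_g)$ for all $g\in G$.
The group $Q=G/N$ is amenable. For a section $\sigma:Q\to G$, the maps $q\mapsto\alpha_{\sigma(q)}$ and
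$q\mapsto\beta_{\sigma(q)}$ are outer actions of $Q$. They satisfy (\ref{eq:hyp}), because
$\beta_g\alpha_g^{-1}\in\Ker(\md)=\overline{[T]}\subset[T]^w$ by (F3). Theorem \ref{thm:outer}, with the
two actions exchanged, gives $\theta\in\overline{[T]}$ with
$\theta\beta_{\sigma(q)}\theta^{-1}\in[T]\alpha_{\sigma(q)}$ for all $q\in Q$. Since $\alpha$ and $\beta$
map $N$ into $[T]$,
\[
v(g):=\theta\beta_g\theta^{-1}\alpha_g^{-1}\in[T]\quad\mbox{for all }g\in G .
\]
As $\alpha$ and $\beta$ are homomorphisms,
$v(g)\alpha_gv(h)\alpha_g^{-1}=\theta\beta_{gh}\theta^{-1}\alpha_{gh}^{-1}=v(gh)$. So $v$ is a
$1$-cocycle for $\alpha$, and $v(g)\alpha_g=\theta\beta_g\theta^{-1}$. \hfill$\Box$

\end{document}
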